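\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{parskip}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ia}{ia}
\DeclareMathOperator{\ea}{ea}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Boolean sublattices of cyclic flats and the Merino--Welsh inequality}
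\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 05B35, 05C31. Secondary: 06D05, 60C05}
\keywords{Tutte polynomial; Merino--Welsh conjecture; cyclic flats; distributive lattices; basis activities}

\begin{abstract}
We determine which excluded sublattices of the lattice of cyclic flats bound the Merino--Welsh quotient $T_M(1,1)^2/(T_M(2,0)T_M(0,2))$ of a matroid without loops and coloops.
Our main result bounds the quotient by $C^{\beta}/n$, where $C$ is an absolute constant, $n$ is the number of elements and $\beta$ is the largest rank of a Boolean sublattice of cyclic flats.
This is sharp up to the constants.
It follows that excluding a distributive lattice leaves only finitely many counterexamples to the Merino--Welsh inequality, while excluding any other lattice leaves the quotient unbounded.
In particular, we give a negative answer to a question of Knauer, Mart\'inez-Sandoval and Merino on matroids whose cyclic flats form a distributive lattice.
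\end{abstract}

\maketitle

\section{Introduction}

The \emph{Tutte polynomial} $T_M(x,y)$ was introduced for graphs by Tutte~\cite{Tut54} and for matroids by Crapo~\cite{Cra69}.
For a connected graph, its values at $(1,1)$, $(2,0)$ and $(0,2)$ count spanning trees, acyclic orientations and totally cyclic orientations.
Merino \& Welsh~\cite{MW99} conjectured that graphs without loops and bridges satisfy
\begin{equation}\label{eq:max}
T_M(1,1) \leq \max\bigl(T_M(2,0),T_M(0,2)\bigr) \, ,
\end{equation}
and Conde \& Merino~\cite{CM09} proposed the stronger \emph{multiplicative} form
\begin{equation}\label{eq:mult}
T_M(1,1)^2 \leq T_M(2,0)\,T_M(0,2) \, .
\end{equation}

Both inequalities make sense for matroids without loops and coloops.
In this generality they are false, as shown by Beke, Cs\'aji, Csikv\'ari and Pituk~\cite{BCCP24a}.
This raises the problem of describing the structure that a counterexample must have.

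Knauer, Mart\'inez-Sandoval and Merino~\cite{KMM26} approached this problem through the \emph{lattice of cyclic flats}.
They showed that~\eqref{eq:mult} holds up to a constant factor when this lattice avoids a fixed induced subposet.
They then asked what happens when induced subposets are replaced by \emph{sublattices}, and in particular whether distributivity suffices.

\subsection*{Overview of main results}
We solve the sublattice problem completely.
We show that the failure of~\eqref{eq:mult} is controlled by the largest Boolean sublattice of cyclic flats, through a bound that improves linearly with the size of the ground set (Theorem~\ref{thm:upper}).
A matching family of examples has Boolean lattices of cyclic flats, so distributivity does not suffice (Theorem~\ref{thm:lower}).
Together, these results characterize the sublattice-closed classes on which~\eqref{eq:mult} holds up to a constant.
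On each such class it in fact holds exactly, with finitely many exceptions (Theorem~\ref{thm:classes}).

\subsection{An instructive example: parallel pairs}\label{subsec:instructive}

Take $k$ points in general position in rank $r$, and replace each point by a parallel pair.
The number of bases is $2^r\binom{k}{r}$, which is $3^k$ up to a polynomial factor when $r = 2k/3$.
Parallel elements do not affect $T_M(2,0)$, so this value is at most $2^k$, while $T_M(0,2) \leq 4^k$.
As $3^2 > 2\cdot 4$, inequality~\eqref{eq:mult} fails for large $k$.
This is the counterexample of~\cite{BCCP24a}.

Its proper cyclic flats are the unions of fewer than $r$ pairs.
Hence its lattice of cyclic flats is a truncated Boolean lattice, which is far from distributive.
Now add $m$ further points in general position, without doubling them, and raise the rank by $m/2$.
Each of the three estimates is multiplied by roughly $2^m$, so the violation persists.
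For $m = 2k/3$ the rank reaches $k$, and the truncation is no longer visible in the lattice.
Theorem~\ref{thm:upper} says that a Boolean lattice like the one generated by these pairs occurs in every large counterexample.

\subsection{The Merino--Welsh quotient}

Throughout, all matroids and lattices are finite.
We call a matroid \emph{admissible} if its ground set is non-empty and it has no loops and no coloops.
We write $\cZ(M)$ for the lattice of cyclic flats of $M$, and $2^{[t]}$ for the Boolean lattice of rank $t$.
A \emph{sublattice} is a non-empty subset closed under joins and meets; it need not contain the top or the bottom element.

\begin{definition}
Let $M$ be an admissible matroid.
Its \emph{Merino--Welsh quotient} is
\[
\Phi(M) = \frac{T_M(1,1)^2}{T_M(2,0)\,T_M(0,2)} \, .
\]
We write $\beta(M)$ for the largest $t$ such that $\cZ(M)$ has a sublattice isomorphic to $2^{[t]}$.
We write $\kappa(M)$ for the largest $t$ such that $M$ has a minor isomorphic to $U_{1,2}^{\oplus t}$, the direct sum of $t$ parallel pairs.
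\end{definition}

It is observed in~\cite[Section 7]{KMM26} that excluding a fixed sublattice does not always bound $\Phi$.
Indeed, the counterexamples of~\cite{BCCP24a} avoid the two lattices obtained from the diamond and the pentagon by adjoining a new top.
They do contain the diamond and the pentagon themselves, which led to the following question.

\begin{question}[{\cite[Question 1]{KMM26}}]\label{q:kmm}
Is there a common upper bound on $\Phi(M)$ for all admissible matroids $M$ such that $\cZ(M)$ is distributive?
\end{question}

\subsection{Main Theorems on the size of the quotient}

Our first result applies to all admissible matroids.

\begin{theorem}\label{thm:upper}
Let $M$ be an admissible matroid on $n$ elements, and let $k = \min(\beta(M),\kappa(M))$.
Then
\[
\Phi(M) \leq \frac{310\, e^{20k}}{n} \, .
\]
\end{theorem}

We have not tried to optimize the constants.
Our second result shows that neither the exponential dependence on $\beta(M)$ nor the factor $1/n$ can be improved.

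\begin{theorem}\label{thm:lower}
Let $k$ be a positive multiple of $3$, and let $n \geq 8k/3$ be an even integer.
There exists an admissible matroid $M$ on $n$ elements such that $\cZ(M)$ is distributive, $\beta(M) = k$ and
\[
\Phi(M) \geq \frac{(9/8)^k}{16n} \, .
\]
If $n = 8k/3$, then $\cZ(M)$ is isomorphic to $2^{[k]}$.
\end{theorem}

Hence the answer to Question~\ref{q:kmm} is negative, even for Boolean lattices.

\subsection{Main Theorem on excluded sublattices}

The two bounds combine to give a dichotomy.

\begin{theorem}\label{thm:classes}
Let $\cK$ be a class of lattices that is closed under isomorphisms and sublattices, and let $\cM$ be the set of isomorphism classes of admissible matroids $M$ with $\cZ(M) \in \cK$.
The following statements are equivalent.
\begin{enumerate}
\item (Boolean exclusion) There exists $t$ such that $2^{[t]} \notin \cK$. \label{c:boolean}
\item (linear decay) There exists a constant $C$ such that $\Phi(M) \leq C/|E(M)|$ for all $M \in \cM$. \label{c:decay}
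\item (multiplicative inequality) All but finitely many $M \in \cM$ satisfy $T_M(1,1)^2 \leq T_M(2,0)T_M(0,2)$. \label{c:mult}
\item (original inequality) All but finitely many $M \in \cM$ satisfy $T_M(1,1) \leq \max(T_M(2,0),T_M(0,2))$. \label{c:max}
\item (bounded quotient) The function $\Phi$ is bounded on $\cM$. \label{c:bounded}
\end{enumerate}
If $\cK$ consists of the lattices with no sublattice isomorphic to a fixed lattice $L$, then these statements hold if and only if $L$ is distributive.
\end{theorem}

Excluding a sublattice is a much weaker hypothesis than excluding an induced subposet.
The lattices without a sublattice $2^{[4]}$ already contain every finite poset as an induced subposet, see Example~\ref{ex:doubling}.

\subsection{Related work}

Our results connect to three strands of the literature.

\subsubsection*{Classes of matroids}

Versions of the Merino--Welsh inequality are known for paving matroids~\cite{CMNR11}, lattice path matroids~\cite{KMR18} and split matroids~\cite{FS23}.
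The work closest to ours is~\cite{KMM26}.
A class that avoids a fixed induced subposet satisfies the Boolean exclusion condition, so Theorem~\ref{thm:classes} extends the boundedness statement of~\cite[Theorem 1]{KMM26}.
Our proof does not use that result, and we make no claim to improve its constants.

\subsubsection*{Inequalities for all matroids}

Jackson~\cite{Jac10} proved that $T_M(1,1)^2 \leq T_M(3,0)T_M(0,3)$ for all admissible matroids.
Beke, Cs\'aji, Csikv\'ari and Pituk~\cite{BCCP24b} lowered the value $3$ using their \emph{permutation Tutte polynomial}, and Csikv\'ari~\cite{Csi25} lowered it further.
We take three ideas from~\cite{BCCP24b}: averaging the activities of a basis over a random order, treating one basis at a time by the Cauchy--Schwarz inequality, and separating activities by the Harris inequality.
At the points $(2,0)$ and $(0,2)$, separating all activities loses a factor for every element.
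Our main technical contribution is a change of measure that charges this loss only to the \emph{union} of the small fundamental circuits, regardless of how many such circuits there are.

\subsubsection*{Cyclic flats}

Every lattice is the lattice of cyclic flats of some matroid; see Bonin \& de Mier~\cite{BdM08}, who also discuss the earlier proof by Sims.
Thus no class $\cK$ is vacuous for a matroid-theoretic reason.
We pass from the lattice to fundamental circuits by a peeling argument modelled on the proof of the sunflower lemma of Erd\H{o}s \& Rado~\cite{ER60}.

\subsection{Roadmap}

In Section~\ref{sec:cyclic}, we show that the small fundamental circuits of a basis cover few basis elements when $\beta(M)$ or $\kappa(M)$ is small.
Section~\ref{sec:labels} turns this into an estimate for activities and proves Theorem~\ref{thm:upper}.
In Section~\ref{sec:examples}, we analyse the matroids from Section~\ref{subsec:instructive} and obtain Theorem~\ref{thm:lower}.
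We derive Theorem~\ref{thm:classes} and two further consequences in Section~\ref{sec:classes}.

\section{Cyclic flats}\label{sec:cyclic}

We refer to~\cite{Oxl11} for standard notions of matroid theory and to~\cite{BdM08} for cyclic flats.

\subsection{Basics for cyclic flats}

Let $M$ be a matroid on $E$ with closure operator $\cl$.
A flat is \emph{cyclic} if it is a (possibly empty) union of circuits.
The cyclic flats form a lattice $\cZ(M)$ under inclusion.
The join of $F$ and $G$ is $\cl(F \cup G)$, and their meet is the union of the circuits contained in $F \cap G$.

The cyclic flats of the dual matroid $M^*$ are the complements of those of $M$, so $\cZ(M^*)$ is the order dual of $\cZ(M)$.
Since $2^{[t]}$ and $U_{1,2}^{\oplus t}$ are self-dual, we have
\begin{equation}\label{eq:selfdual}
\beta(M^*) = \beta(M) \quad , \quad \kappa(M^*) = \kappa(M) \, .
\end{equation}
For a direct sum, we have $\cZ(M \oplus N) \cong \cZ(M) \times \cZ(N)$.

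Now let $M$ be admissible and let $B$ be a basis.
For $j \in E \setminus B$, let $N_j \subseteq B$ be the set such that $N_j \cup \{j\}$ is the fundamental circuit of $j$.
It is non-empty, as $j$ is not a loop.
We collect these sets in the indexed family
\[
\cN(M,B) = (N_j)_{j \in E \setminus B} \, ,
\]
in which repetitions are allowed.
The closure of a subset $X \subseteq B$ is then
\begin{equation}\label{eq:closure}
\cl(X) = X \cup \{ j \in E \setminus B \mid N_j \subseteq X \} \, .
\end{equation}
The family $\cN(M^*,E \setminus B)$ records the fundamental cocircuits of $B$ in the same way.

\begin{example}\label{ex:running}
Let $M$ be the matroid of rank $3$ obtained from five points $p_1,p_2,p_3,q_1,q_2$ in general position by adding an element $p_i'$ parallel to each $p_i$.
Its cyclic flats are the ground set and the unions of at most two of the three pairs, so $\cZ(M) \cong 2^{[3]}$.
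For the basis $B = \{p_1,p_2,p_3\}$, the family $\cN(M,B)$ consists of $\{p_1\},\{p_2\},\{p_3\}$ and two copies of $B$.
The cyclic flats are exactly the closures of the unions of the three disjoint members.
\end{example}

\subsection{Sparse families}

The following lemma generalizes the last observation of Example~\ref{ex:running}.
The members only have to become disjoint after a union of other members is removed.

\begin{lemma}\label{lem:disjoint}
Let $M$ be admissible with basis $B$, and let $U$ be a (possibly empty) union of members of $\cN(M,B)$.
Suppose that $j_1,\dots,j_t \in E \setminus B$ are such that the sets $P_i = N_{j_i} \setminus U$ are non-empty and pairwise disjoint.
Then $t \leq \min(\beta(M),\kappa(M))$.
\end{lemma}

\begin{proof}
For $S \subseteq [t]$, set $X_S = U \cup \bigcup_{i \in S} P_i$.
This is a union of members of $\cN(M,B)$.
By~\eqref{eq:closure}, the flat $\cl(X_S)$ is the union of the circuits $N_j \cup \{j\}$ with $N_j \subseteq X_S$, and hence it is cyclic.
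Since $\cl(X_S) \cap B = X_S$, the map $S \mapsto \cl(X_S)$ is injective.

We have $X_S \cup X_{S'} = X_{S \cup S'}$, so the map preserves joins.
We also have $X_S \cap X_{S'} = X_{S \cap S'}$, and therefore $\cl(X_S) \cap \cl(X_{S'}) = \cl(X_{S \cap S'})$ by~\eqref{eq:closure}.
This intersection is cyclic, so it is the meet in $\cZ(M)$.
Thus the image is a sublattice isomorphic to $2^{[t]}$, and $t \leq \beta(M)$.

In $M/U$, the fundamental circuit of $j_i$ with respect to the basis $B \setminus U$ is $P_i \cup \{j_i\}$.
These circuits are pairwise disjoint, and the rank of their union is $\sum_i |P_i|$, the sum of their ranks.
Hence the restriction of $M/U$ to their union is a direct sum of $t$ circuits, each with at least two elements.
Contracting all but two elements of each circuit gives $U_{1,2}^{\oplus t}$, and so $t \leq \kappa(M)$.
\end{proof}

\begin{definition}
A finite family $(N_j)_{j \in J}$ of non-empty subsets of a finite set $V$ is \emph{$k$-sparse} if
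\[
\Bigl|\bigcup_{j \,:\, |N_j| \leq d} N_j\Bigr| \leq k\,\frac{d(d+1)}{2} \quad \text{for all integers } d \geq 1 \, .
\]
\end{definition}

Note that every subfamily of a $k$-sparse family is $k$-sparse, and that the definition puts no bound on the number of members.

\begin{proposition}\label{prop:sparse}
Let $M$ be admissible with basis $B$, and let $k = \min(\beta(M),\kappa(M))$.
Then $\cN(M,B)$ and $\cN(M^*,E \setminus B)$ are $k$-sparse.
\end{proposition}

\begin{proof}
By~\eqref{eq:selfdual}, it suffices to treat $\cN(M,B)$.
Fix $d$, and let $J_d$ be the set of all $j$ with $|N_j| \leq d$.
We construct sets $\emptyset = U_0 \subseteq U_1 \subseteq \dots \subseteq U_d$, each a union of members, such that
\[
|N_j \setminus U_i| \leq d-i \quad \text{for all } j \in J_d \, .
\]
Given $U_i$ with $i < d$, choose a maximal collection of pairwise disjoint non-empty sets of the form $N_j \setminus U_i$ with $j \in J_d$.
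Let $U_{i+1}$ be the union of $U_i$ with the chosen sets.
By maximality, every non-empty set $N_j \setminus U_i$ with $j \in J_d$ meets $U_{i+1}$, so the displayed bound holds for $i+1$.

By Lemma~\ref{lem:disjoint}, at most $k$ sets were chosen, and so $|U_{i+1} \setminus U_i| \leq k(d-i)$.
Therefore $|U_d| \leq kd(d+1)/2$.
As $U_d$ contains $N_j$ for every $j \in J_d$, the claim follows.
\end{proof}

\section{Random labels}\label{sec:labels}

In this section, we bound $\Phi(M)$ by an invariant of set families, and then estimate this invariant for sparse families.
For a finite set $V$, the symbol $\EE$ denotes expectation over independent labels $x_v$, $v \in V$, that are uniform in $[0,1]$.
All logarithms are natural.

\begin{definition}
Let $\cN = (N_j)_{j \in J}$ be a finite family of non-empty subsets of $V$, and write $m_j = \max_{v \in N_j} x_v$.
We define
\[
Q^-(\cN) = \EE \prod_{j \in J} m_j \quad , \quad Q^+(\cN) = \EE \prod_{j \in J} (2-m_j) \quad , \quad Q(\cN) = Q^-(\cN)\,Q^+(\cN) \, .
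\]
\end{definition}

\subsection{Activities}

Fix a linear order on $E$ and a basis $B$.
An element of $B$ is \emph{internally active} if it is the largest element of its fundamental cocircuit.
An element of $E \setminus B$ is \emph{externally active} if it is the largest element of its fundamental circuit.
Write $\ia(B)$ and $\ea(B)$ for the numbers of such elements.
By~\cite{Tut54,Cra69}, for every linear order we have
\begin{equation}\label{eq:activities}
T_M(x,y) = \sum_B x^{\ia(B)} y^{\ea(B)} \, .
\end{equation}

We also need the \emph{Harris inequality}~\cite{Har60}.
It states that $\EE[fg] \geq \EE[f]\,\EE[g]$ whenever $f$ and $g$ are bounded functions of independent real random variables and both are non-decreasing in every variable.
The next lemma follows the method of~\cite{BCCP24b}, except that we apply the Harris inequality only once for each evaluation.

\begin{lemma}\label{lem:activities}
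For an admissible matroid $M$, we have
\[
\frac{1}{\Phi(M)} \geq \min_B \; Q\bigl(\cN(M,B)\bigr)\, Q\bigl(\cN(M^*,E \setminus B)\bigr) \, ,
\]
where $B$ ranges over the bases of $M$.
\end{lemma}

\begin{proof}
Order $E$ by random labels, which are almost surely distinct.
Taking expectations in~\eqref{eq:activities} gives $T_M(2,0) = \sum_B p_B$ and $T_M(0,2) = \sum_B q_B$, where
\[
p_B = \EE\bigl[2^{\ia(B)} \mathbf{1}_{\ea(B) = 0}\bigr] \quad , \quad q_B = \EE\bigl[2^{\ea(B)} \mathbf{1}_{\ia(B) = 0}\bigr] \, .
\]
There are $T_M(1,1)$ bases, so the Cauchy--Schwarz inequality yields
\[
T_M(2,0)\,T_M(0,2) \geq \Bigl(\sum_B \sqrt{p_Bq_B}\Bigr)^2 \geq T_M(1,1)^2 \min_B p_Bq_B \, .
\]

Fix $B$, and write $\cN = \cN(M,B)$ and $\cN^* = \cN(M^*,E \setminus B)$.
Both $2^{\ia(B)}$ and $\mathbf{1}_{\ea(B)=0}$ are non-decreasing in $x_i$ for $i \in B$ and in $1-x_j$ for $j \notin B$.
Hence $p_B \geq \EE[2^{\ia(B)}]\,\PP(\ea(B) = 0)$, and dually $q_B \geq \EE[2^{\ea(B)}]\,\PP(\ia(B) = 0)$.

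Given the labels on $B$, the elements $j \notin B$ are externally active independently, with probabilities $1-m_j$.
This shows that $\PP(\ea(B) = 0) = Q^-(\cN)$ and $\EE[2^{\ea(B)}] = Q^+(\cN)$.
Dually, $\PP(\ia(B) = 0) = Q^-(\cN^*)$ and $\EE[2^{\ia(B)}] = Q^+(\cN^*)$.
Thus $p_Bq_B \geq Q(\cN)Q(\cN^*)$.
\end{proof}

\begin{example}
A single set of size $d$ has $Q = 1 - 1/(d+1)^2$.
In particular, $b$ distinct singletons give $Q = (3/4)^b$.
In contrast, $b$ copies of the same singleton give $Q = (2^{b+1}-1)/(b+1)^2$, which tends to infinity.
So small members are only harmful when they are spread over many elements, and this is what sparsity prevents.
\end{example}

\subsection{Tilting the labels}

We estimate $Q^-$ by pushing the labels slightly upwards.
The maximum of $d$ labels typically lies within distance about $1/d$ of the value $1$, so it is enough to add mass in that range.
This makes the cost per label cubic in $1/d$, which outweighs the quadratic bound in the definition of sparsity.

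\begin{construction}\label{con:tilt}
We define distribution functions $F_d$ on $[0,1]$ by
\[
F_1(t) = F_2(t) = t^4 \quad , \quad F_d(t) = \Bigl(1 - \frac{6}{d^2}\Bigr)t + \frac{6}{d^2}\,t^{d+1} \quad \text{for } d \geq 3 \, .
\]
Their densities $\rho_d = F_d'$ are positive on $(0,1]$.
We further set $c_1 = c_2 = 2/3$ and $c_d = 18/d^3$ for $d \geq 3$.
The sequence $(c_d)$ is non-increasing, tends to zero, and satisfies
\begin{equation}\label{eq:cost}
\sum_{d \geq 1} d\,c_d = 2 + 18\Bigl(\frac{\pi^2}{6} - \frac54\Bigr) < 10 \, .
\end{equation}
\end{construction}

\begin{lemma}\label{lem:tilt}
The following hold for every $d \geq 1$.
\begin{enumerate}
\item[(a)] We have $F_d(t) \leq F_{d+1}(t)$ for all $t \in [0,1]$.
\item[(b)] We have $\int_0^1 F_d(t)^d \,\frac{dt}{t} \leq \frac{1}{d+3}$.
\item[(c)] We have $\int_0^1 \rho_d \log \rho_d \, dt \leq c_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
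For (a), note first that $F_3(t) = t/3 + 2t^4/3 \geq t^4$.
For $d \geq 3$, we can write
\[
F_d(t) = t\Bigl(1 - \frac{6}{d}\int_t^1 s^{d-1}\,ds\Bigr) \, ,
\]
and this is non-decreasing in $d$.

For (b), the integral equals $1/4$ if $d = 1$ and $1/8$ if $d = 2$.
Let $d \geq 3$ and $\gamma = 6/d^2$.
We substitute $s = 1-t^d$ and use the bound $(1-z)^d \leq 1 - dz + \binom{d}{2}z^2$ for $z \in [0,1]$ to obtain
\[
\int_0^1 F_d(t)^d\,\frac{dt}{t} = \frac1d \int_0^1 (1-\gamma s)^d\,ds \leq \frac1d\Bigl(1 - \frac3d + \frac{6(d-1)}{d^3}\Bigr) \, .
\]
The right-hand side is at most $1/(d+3)$ if and only if $2(d-1)(d+3) \leq 3d^2$.
This is the inequality $(d-2)^2 + 2 \geq 0$.

For (c), the integral equals $\log 4 - 3/4 < 2/3$ if $d \leq 2$.
For $d \geq 3$, we have $\rho_d(t) - 1 = \gamma((d+1)t^d - 1)$.
Using $\log z \leq z-1$ and $\int_0^1 \rho_d\,dt = 1$, we get
\[
\int_0^1 \rho_d \log \rho_d\,dt \leq \int_0^1 (\rho_d - 1)^2\,dt = \gamma^2\,\frac{d^2}{2d+1} \leq \frac{18}{d^3} \, . \qedhere
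\]
\end{proof}

We now apply these distributions to a sparse family.
The case $u = 0$ of the next statement already bounds $\Phi(M)$ in terms of $k$.
The parameter $u$ will provide the factor $1/n$.

\begin{proposition}\label{prop:tilt}
Let $(N_j)_{j \in J}$ be a $k$-sparse family of subsets of $V$.
For every $u \in [0,1]$, we have
\[
\EE \prod_{j \in J} m_j \;\cdot\; \EE \prod_{j \in J} \bigl(2 - (1-u)m_j\bigr) \geq \exp\bigl(-10k + |J|(u - 2u^2)\bigr) \, .
\]
\end{proposition}

\begin{proof}
The claim is trivial for $J = \emptyset$.
Elements that lie in no member play no role, so we assume that $V = \bigcup_j N_j$.
For $v \in V$, let $\delta(v)$ be the smallest size of a member containing $v$.
By sparsity, at most $kd(d+1)/2$ elements satisfy $\delta(v) \leq d$.
Writing $c_{\delta(v)} = \sum_{d \geq \delta(v)} (c_d - c_{d+1})$ and using~\eqref{eq:cost}, we get
\begin{equation}\label{eq:total}
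\sum_{v \in V} c_{\delta(v)} \leq k\sum_{d \geq 1} \frac{d(d+1)}{2}(c_d - c_{d+1}) = k\sum_{d \geq 1} d\,c_d \leq 10k \, .
\end{equation}

Let $\widetilde{\EE}$ denote expectation over independent labels in which $x_v$ has density $\rho_{\delta(v)}$.
Jensen's inequality, Lemma~\ref{lem:tilt}(c) and~\eqref{eq:total} give
\[
\log \EE \prod_j m_j = \log \widetilde{\EE}\, \frac{\prod_j m_j}{\prod_v \rho_{\delta(v)}(x_v)} \geq \sum_j \widetilde{\EE} \log m_j - 10k \, .
\]
For the second expectation we keep uniform labels, and Jensen's inequality gives
\[
\log \EE \prod_j \bigl(2-(1-u)m_j\bigr) \geq \sum_j \EE \log\bigl(2-(1-u)m_j\bigr) \, .
\]
It therefore suffices to show for each $j \in J$ that
\begin{equation}\label{eq:member}
\widetilde{\EE} \log m_j + \EE \log\bigl(2-(1-u)m_j\bigr) \geq u - 2u^2 \, .
\end{equation}

Let $d = |N_j|$.
Every $v \in N_j$ has $\delta(v) \leq d$.
By Lemma~\ref{lem:tilt}(a), the event $m_j \leq t$ thus has probability at most $F_d(t)^d$ for the tilted labels.
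As $-\log m_j = \int_0^1 \mathbf{1}_{m_j \leq t}\,dt/t$, Lemma~\ref{lem:tilt}(b) implies
\[
\widetilde{\EE} \log m_j \geq -\frac{1}{d+3} \, .
\]
For $z \in [0,1]$, we have $\log(2-z) \geq (1-z) - (1-z)^2/2 = (1-z^2)/2$.
Moreover, uniform labels satisfy $\EE\, m_j^2 = d/(d+2)$.
Setting $w = u - u^2/2$, so that $(1-u)^2 = 1-2w$, we obtain
\[
\EE \log\bigl(2-(1-u)m_j\bigr) \geq \frac12\Bigl(1 - (1-2w)\frac{d}{d+2}\Bigr) = w + \frac{1-2w}{d+2} \, .
\]
We add the last two estimates and use $2w \leq \frac{1}{d+3} + (d+3)w^2$.
The left-hand side of~\eqref{eq:member} is then at least
\[
w + \frac{1}{d+2}\Bigl(\frac{1}{d+3} - 2w\Bigr) \geq w - \frac{d+3}{d+2}\,w^2 \geq u - \frac{u^2}{2} - \frac43 u^2 \geq u - 2u^2 \, ,
\]
where the middle step uses $0 \leq w \leq u$.
\end{proof}

\subsection{The largest label}

The factor $1-u$ in Proposition~\ref{prop:tilt} arises when all labels are scaled simultaneously.
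We can either fix the scale, or let it be the largest label and integrate over it.

\begin{proposition}\label{prop:scale}
Let $\cN = (N_j)_{j \in J}$ be a $k$-sparse family of subsets of a non-empty set $V$.
Write $a = |V|$, $b = |J|$, $n = a+b$ and
\[
h(u) = \exp\bigl((b-a)u - 2nu^2\bigr) \, .
\]
Then the following hold.
\begin{enumerate}
\item[(a)] We have $Q(\cN) \geq e^{-10k}\,h(u)$ for every $u \in [0,1/2]$.
\item[(b)] We have $Q(\cN) \geq e^{-10k}\,\frac{a^2}{n}\int_0^{1/2} h(u)\,du$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $u \in [0,1/2]$ we have $\log(1-u) \geq -u-u^2$, and hence
\begin{equation}\label{eq:h}
(1-u)^a \exp\bigl(b(u-2u^2)\bigr) \geq h(u) \, .
\end{equation}
Restricting to the event that all labels are at most $1-u$ gives
\[
Q^+(\cN) \geq (1-u)^a\, \EE\prod_j \bigl(2-(1-u)m_j\bigr) \, .
\]
Now (a) follows from Proposition~\ref{prop:tilt} and~\eqref{eq:h}.

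For (b), let $v$ be the element with the largest label, and let $s = x_v$.
Then $v$ is uniform in $V$ and independent of $s$, and $s$ has density $as^{a-1}$.
Given $v$ and $s$, the other labels are independent and uniform in $[0,s]$.
Let $J_v = \{j \in J \mid v \notin N_j\}$, so that $m_j = s$ for $j \notin J_v$.
Since $\int_0^1 as^{a-1}s^b\,ds = a/n$, we obtain
\[
Q^-(\cN) = \frac{a}{n}\cdot\frac1a\sum_{v \in V} f_v \quad , \quad Q^+(\cN) = \frac1a\sum_{v \in V} g_v \, ,
\]
where, after substituting $s = 1-u$,
\[
f_v = \EE\prod_{j \in J_v} m_j \quad , \quad
g_v = \int_0^1 a(1-u)^{a-1}(1+u)^{b-|J_v|}\; \EE\prod_{j \in J_v}\bigl(2-(1-u)m_j\bigr)\,du \, .
\]
We apply Proposition~\ref{prop:tilt} to the $k$-sparse subfamily indexed by $J_v$, and use $1+u \geq \exp(u-2u^2)$ for the remaining members.
Together with~\eqref{eq:h}, this gives
\[
f_vg_v \geq e^{-10k}\int_0^1 a(1-u)^{a-1}\exp\bigl(b(u-2u^2)\bigr)\,du \geq e^{-10k}\,a\int_0^{1/2} h(u)\,du
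\]
for every $v \in V$.
By the Cauchy--Schwarz inequality, $Q(\cN) \geq \frac{a}{n}\min_v f_vg_v$, which proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

It remains to combine the estimates for the circuits and the cocircuits of a basis.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix a basis $B$, and let $a = |B|$ and $b = n-a$.
Both numbers are positive, as $M$ is admissible.
The family $\cN = \cN(M,B)$ has $b$ members on a set of size $a$, and the family $\cN^* = \cN(M^*,E \setminus B)$ has $a$ members on a set of size $b$.
Both are $k$-sparse by Proposition~\ref{prop:sparse}.
By Lemma~\ref{lem:activities}, it suffices to show that
\[
e^{20k}\,Q(\cN)\,Q(\cN^*) \geq \frac{n}{310} \, .
\]
This claim is symmetric in the two families, so we may assume that $a \leq b$.

Suppose first that $a < n/4$, so that $b-a > n/2$.
We apply Proposition~\ref{prop:scale}(a) to $\cN$ with $u = 1/8$ and to $\cN^*$ with $u = 0$.
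This gives
\[
e^{20k}\,Q(\cN)\,Q(\cN^*) \geq \exp\Bigl(\frac{n}{16} - \frac{n}{32}\Bigr) \geq \frac{n}{32} \, .
\]

Now suppose that $a \geq n/4$, so that $ab \geq 3n^2/16$.
Proposition~\ref{prop:scale}(b) and the Cauchy--Schwarz inequality give
\begin{align*}
e^{20k}\,Q(\cN)\,Q(\cN^*) &\geq \frac{a^2b^2}{n^2}\int_0^{1/2} e^{(b-a)u-2nu^2}\,du \int_0^{1/2} e^{(a-b)u-2nu^2}\,du \\
&\geq \frac{9n^2}{256}\Bigl(\int_0^{1/2} e^{-2nu^2}\,du\Bigr)^2 \, .
\end{align*}
The last integrand is at least $e^{-1/2}$ for $0 \leq u \leq 1/(2\sqrt{n})$.
Hence the right-hand side is at least $9n/(1024e) > n/310$.
\end{proof}

\section{Counterexamples with distributive lattices}\label{sec:examples}

In this section, we make the discussion of Section~\ref{subsec:instructive} precise.
The matroids are those of~\cite{BCCP24a}, with additional free elements and a larger rank.

\begin{construction}\label{con:example}
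Let $k$ be a positive multiple of $3$, and let $n \geq 8k/3$ be even.
Set
\[
m = n-2k \quad , \quad r = \frac{2k}{3} + \frac{m}{2} \, .
\]
Then $r$ is an integer with $k \leq r < k+m$, and $r = k$ if and only if $n = 8k/3$.
We define $M_{k,n}$ as the truncation to rank $r$ of $U_{1,2}^{\oplus k} \oplus U_{m,m}$.
It has no loops, and it has no coloops because the truncation lowers the rank.
Hence it is an admissible matroid on $n$ elements.
\end{construction}

The matroid of Example~\ref{ex:running} is $M_{3,8}$.
Theorem~\ref{thm:lower} is the combination of the next two propositions.

\begin{proposition}\label{prop:lattice}
If $n = 8k/3$, then $\cZ(M_{k,n}) \cong 2^{[k]}$.
Otherwise, $\cZ(M_{k,n})$ is obtained from $2^{[k]}$ by adjoining a new top element.
In both cases the lattice is distributive and $\beta(M_{k,n}) = k$.
\end{proposition}

\begin{proof}
The ground set is a cyclic flat, as there are no coloops.
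The proper flats of $M_{k,n}$ are the flats of $U_{1,2}^{\oplus k} \oplus U_{m,m}$ of rank less than $r$, and the two matroids have the same restriction to each of them.
Such a flat is therefore cyclic if and only if it is a union of fewer than $r$ parallel pairs.
These unions correspond to all proper subsets of $[k]$ if $r = k$, and to all subsets of $[k]$ if $r > k$.

Adjoining a top element preserves distributivity.
Finally, the lattice contains $2^{[k]}$ as a sublattice and has fewer than $2^{k+1}$ elements, so $\beta(M_{k,n}) = k$.
\end{proof}

We use a theorem of Darroch~\cite{Dar64}: if a sum of finitely many independent Bernoulli random variables has an integer mean, then this mean is a most likely value of the sum.

\begin{proposition}\label{prop:quotient}
We have $\Phi(M_{k,n}) \geq (9/8)^k/(16n)$.
\end{proposition}

\begin{proof}
Write $M = M_{k,n}$.
The Tutte polynomial has non-negative coefficients, so
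\[
T_M(0,2) \leq T_M(2,2) = 2^{2k+m} \, .
\]
If an element $f$ is parallel to another element, then contracting $f$ creates a loop.
By deletion and contraction, deleting $f$ thus does not change the value at $(2,0)$.
Deleting one element of each pair leaves $k+m$ elements, and so $T_M(2,0) \leq 2^{k+m}$.

The number of bases is the coefficient of $z^r$ in $(1+2z)^k(1+z)^m$.
Hence
\[
T_M(1,1) = 3^k\,2^m\,\PP(S = r) \, ,
\]
where $S$ is a sum of $k+m$ independent Bernoulli variables, $k$ of them with mean $2/3$ and $m$ of them with mean $1/2$.
The mean of $S$ is $r$ and its variance is at most $n/4$.
By Chebyshev's inequality, we have $|S-r| < \sqrt{n}$ with probability at least $3/4$.
This range contains at most $2\sqrt{n}+1 \leq 3\sqrt{n}$ integers, and $r$ is a most likely value of $S$.
Therefore $\PP(S = r) \geq 1/(4\sqrt{n})$, and
\[
\Phi(M) \geq \frac{9^k\,4^m}{16n \cdot 2^{k+m} \cdot 2^{2k+m}} = \frac{(9/8)^k}{16n} \, . \qedhere
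\]
\end{proof}

As in~\cite{BCCP24a}, a direct sum with the dual turns a violation of the multiplicative inequality into a violation of the original one.

\begin{corollary}\label{cor:max}
For every real number $C$, there are infinitely many admissible matroids $N$ such that $\cZ(N)$ is Boolean and $T_N(1,1) > C\max(T_N(2,0),T_N(0,2))$.
\end{corollary}

\begin{proof}
Let $M = M_{k,8k/3}$ and $N = M \oplus M^*$.
By Proposition~\ref{prop:lattice}, we have $\cZ(N) \cong 2^{[2k]}$.
Since $T_N(x,y) = T_M(x,y)T_M(y,x)$, we get
\[
\frac{T_N(1,1)}{T_N(2,0)} = \frac{T_N(1,1)}{T_N(0,2)} = \Phi(M) \, .
\]
By Proposition~\ref{prop:quotient}, this tends to infinity with $k$.
\end{proof}

\section{Excluded sublattices and excluded minors}\label{sec:classes}

\subsection{Proof of Theorem~\ref{thm:classes}}

In this subsection, the numbers \eqref{c:boolean}--\eqref{c:bounded} refer to the statements of Theorem~\ref{thm:classes}.

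\begin{proof}[Proof of Theorem~\ref{thm:classes}]
{[\eqref{c:boolean} $\implies$ \eqref{c:decay}]}
Suppose that $2^{[t]} \notin \cK$.
As $\cK$ is closed under sublattices, every $M \in \cM$ has $\beta(M) < t$.
By Theorem~\ref{thm:upper}, we can take $C = 310e^{20t}$.

{[\eqref{c:decay} $\implies$ \eqref{c:mult}]}
A matroid $M \in \cM$ with $\Phi(M) > 1$ has fewer than $C$ elements.
There are finitely many such matroids up to isomorphism.

{[\eqref{c:mult} $\implies$ \eqref{c:max} and \eqref{c:mult} $\implies$ \eqref{c:bounded}]}
The first implication holds because the geometric mean of two numbers is at most their maximum.
The second holds because only finitely many values of $\Phi$ on $\cM$ exceed $1$.

{[\eqref{c:max} $\implies$ \eqref{c:boolean} and \eqref{c:bounded} $\implies$ \eqref{c:boolean}]}
Suppose that $\cK$ contains every Boolean lattice.
Then \eqref{c:max} fails by Corollary~\ref{cor:max}, and \eqref{c:bounded} fails by Theorem~\ref{thm:lower} with $n = 8k/3$.

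Finally, let $\cK$ be the class of lattices with no sublattice isomorphic to $L$.
Then \eqref{c:boolean} says that $L$ is isomorphic to a sublattice of some $2^{[t]}$.
By Birkhoff's representation theorem~\cite{Bir37}, this holds if and only if $L$ is distributive.
\end{proof}

The following example shows that Theorem~\ref{thm:classes} applies to classes that do not exclude any induced subposet.
It uses the doubling construction of Day~\cite{Day70}, applied to every element.

\begin{example}\label{ex:doubling}
Let $L$ be any lattice, and order $L' = L \times \{0,1\}$ lexicographically.
Two elements $(x,i)$ and $(y,j)$ are incomparable if and only if $x$ and $y$ are.
In that case they have join $(x \vee y,0)$ and meet $(x \wedge y,1)$.
Thus $L'$ is a lattice in which no element is both a join of two incomparable elements and a meet of two incomparable elements.
In $2^{[4]}$, we have
\[
\{1,2\} = \{1\} \cup \{2\} = \{1,2,3\} \cap \{1,2,4\} \, ,
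\]
so $L'$ has no sublattice $2^{[4]}$.

By~\cite{BdM08}, there is a matroid $M$ with $\cZ(M) \cong L'$, and removing its loops and coloops does not change the lattice.
This gives an admissible matroid with $\beta(M) \leq 3$ whose lattice of cyclic flats contains $L$ as an induced subposet.
\end{example}

\subsection{The structure of counterexamples}

Our two bounds determine the order of magnitude of the Boolean sublattice that a counterexample of a given size must contain.

\begin{corollary}
If an admissible matroid $M$ on $n$ elements has $\Phi(M) > 1$, then $\beta(M) > (\log n - 6)/20$.
Conversely, for every sufficiently large even $n$, there is such a matroid with $\beta(M) = O(\log n)$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:upper}, as $\log 310 < 6$.
For the second, let $k$ be the smallest positive multiple of $3$ with $(9/8)^k > 16n$.
Then $k = O(\log n)$, so $n \geq 8k/3$ for large $n$, and Theorem~\ref{thm:lower} applies.
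\end{proof}

Using the parameter $\kappa$ in Theorem~\ref{thm:upper} gives a statement that does not mention cyclic flats.

\begin{corollary}\label{cor:minor}
An admissible matroid with no minor $U_{1,2}^{\oplus(t+1)}$ and with at least $310e^{20t}$ elements satisfies the multiplicative Merino--Welsh inequality.
In particular, a minor-closed class with infinitely many non-isomorphic counterexamples contains $U_{1,2}^{\oplus t}$ for every $t$.
\end{corollary}

\begin{remark}
The matroids $U_{1,2}^{\oplus t}$ are graphic and have Boolean lattices of cyclic flats.
Hence neither Theorem~\ref{thm:classes} nor Corollary~\ref{cor:minor} decides the original conjecture for graphs.
\end{remark}

Theorems~\ref{thm:upper} and~\ref{thm:lower} leave a wide gap between the bases $9/8$ and $e^{20}$.

\begin{question}
What is the infimum of all $c$ such that $|E(M)|\,\Phi(M)/c^{\beta(M)}$ is bounded on the class of admissible matroids?
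\end{question}

\begin{thebibliography}{BCCP24b}
\small

\bibitem[BCCP24a]{BCCP24a}
C.~Beke, G.~K. Cs\'aji, P.~Csikv\'ari and S.~Pituk.
The Merino--Welsh conjecture is false for matroids.
\emph{Adv. Math.} 446 (2024), 109674.

\bibitem[BCCP24b]{BCCP24b}
C.~Beke, G.~K. Cs\'aji, P.~Csikv\'ari and S.~Pituk.
Permutation Tutte polynomial.
\emph{European J. Combin.} 120 (2024), 104003.

\bibitem[Bir37]{Bir37}
G.~Birkhoff.
Rings of sets.
\emph{Duke Math. J.} 3 (1937), 443--454.

\bibitem[BdM08]{BdM08}
J.~E. Bonin and A.~de Mier.
The lattice of cyclic flats of a matroid.
\emph{Ann. Comb.} 12 (2008), 155--170.

\bibitem[CMNR11]{CMNR11}
L.~E. Ch\'avez-Lomel\'i, C.~Merino, S.~D. Noble and M.~Ram\'irez-Ib\'a\~nez.
Some inequalities for the Tutte polynomial.
\emph{European J. Combin.} 32 (2011), 422--433.

\bibitem[CM09]{CM09}
R.~Conde and C.~Merino.
Comparing the number of acyclic and totally cyclic orientations with that of spanning trees of a graph.
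\emph{Int. J. Math. Comb.} 2 (2009), 79--89.

\bibitem[Cra69]{Cra69}
H.~H. Crapo.
The Tutte polynomial.
\emph{Aequationes Math.} 3 (1969), 211--229.

\bibitem[Csi25]{Csi25}
P.~Csikv\'ari.
Around the Merino--Welsh conjecture: improving Jackson's inequality.
Preprint, 2025.

\bibitem[Dar64]{Dar64}
J.~N. Darroch.
On the distribution of the number of successes in independent trials.
\emph{Ann. Math. Statist.} 35 (1964), 1317--1321.

\bibitem[Day70]{Day70}
A.~Day.
A simple solution to the word problem for lattices.
\emph{Canad. Math. Bull.} 13 (1970), 253--254.

\bibitem[ER60]{ER60}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{J. London Math. Soc.} 35 (1960), 85--90.

\bibitem[FS23]{FS23}
L.~Ferroni and B.~Schr\"oter.
The Merino--Welsh conjecture for split matroids.
\emph{Ann. Comb.} 27 (2023), 737--748.

\bibitem[Har60]{Har60}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
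\emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem[Jac10]{Jac10}
B.~Jackson.
An inequality for Tutte polynomials.
\emph{Combinatorica} 30 (2010), 69--81.

\bibitem[KMM26]{KMM26}
K.~Knauer, L.~Mart\'inez-Sandoval and C.~Merino.
Merino--Welsh inequalities for matroids with controlled lattices of cyclic flats.
Preprint, 2026. arXiv:2609.38047.

\bibitem[KMR18]{KMR18}
K.~Knauer, L.~Mart\'inez-Sandoval and J.~L. Ram\'irez Alfons\'in.
A Tutte polynomial inequality for lattice path matroids.
\emph{Adv. in Appl. Math.} 94 (2018), 23--38.

\bibitem[MW99]{MW99}
C.~Merino and D.~J.~A. Welsh.
Forests, colorings and acyclic orientations of the square lattice.
\emph{Ann. Comb.} 3 (1999), 417--429.

\bibitem[Oxl11]{Oxl11}
J.~Oxley.
\emph{Matroid Theory}. 2nd ed.
Oxford University Press, 2011.

\bibitem[Tut54]{Tut54}
W.~T. Tutte.
A contribution to the theory of chromatic polynomials.
\emph{Canad. J. Math.} 6 (1954), 80--91.

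\end{thebibliography}

\end{document}
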